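\documentclass[a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}_2}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\web}{\mathrm{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\newtheorem*{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
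\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Euler characteristics of $\gl$-foams, web and arc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrig, Stroppel and Tubbenhauer showed that their generic $\gl$-web algebras are isomorphic to signed arc algebras, that the bimodule $2$-categories of the two are equivalent, and that both are independent of the twisting parameters. We give a short proof. It rests on one formula: erasing the phantom facets of a foam changes its value by a unit, which is determined by the dots and by three Euler characteristics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring, and fix $\alpha,\eps,\omega\in R$ with $\eps^2=1$ and $\omega$ invertible. Ehrig, Stroppel and Tubbenhauer \cite{EST2} attach two graded algebras to these parameters. The \emph{web algebra} $\fW$ is spanned by $\gl$-foams, which are ordinary surfaces with additional \emph{phantom} facets. It has a subalgebra $\fW^\flat$ cut out by finitely many webs for each boundary. The \emph{arc algebra} $\fA$ is spanned by oriented circle diagrams, as is Khovanov's \cite{Kh}, but its structure constants involve powers of $\eps$ and $\omega$ that depend on the shapes of the circles.

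The parameter $\alpha$ deforms the underlying Frobenius algebra, while the pair $(\eps,\omega)$ selects a model of Khovanov homology. The value $(1,1)$ belongs to Khovanov and Bar-Natan \cite{Kh,BN}, the value $(-1,i)$ to Caprau and Clark--Morrison--Walker \cite{Ca,CMW}, and the value $(-1,1)$ to Blanchet \cite{Bla}. Our purpose is a short and self-contained proof of the main result of \cite{EST2}, which comprises Theorems 3.1--3.3 and 3.7 there.

\begin{theoremintro}
(See Theorems \ref{thm:iso}, \ref{thm:param} and \ref{thm:equiv}.)
\begin{enumerate}[label=(\alph*)]
\item Matching cup foams with oriented circle diagrams defines an isomorphism of graded algebras $\fW^\flat\to\fA$. It induces an equivalence between the $2$-categories of web bimodules and of arc bimodules.
\item The algebras $\fW$ and $\fA$ are free over $R$, and they are specializations of their generic versions. For fixed $\alpha$ they are independent of $(\eps,\omega)$, up to explicit isomorphisms of graded algebras which also identify their bimodules.
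\end{enumerate}
\end{theoremintro}

Here is the idea. Let $\hat F$ be the ordinary part of a closed foam $F$, and color its complement with $0$ and $1$ like a checkerboard. Let $F^0$ and $F^1$ be the phantom facets lying in the two colors. The coloring also divides the ordinary facets into even and odd ones, and the odd ones together with all phantom facets form a closed surface $F^{\odd}$. We show that the value of $F$ is
\begin{equation}\label{eq:main}
\ev(F)=\eps^{\chi(F^{\odd})/2\,+\,\#\text{odd dots}}\;\omega^{\chi(F^0)}\;(\eps\omega)^{\chi(F^1)}\;\cZ(\hat F),
\end{equation}
where $\cZ$ is Khovanov's TQFT. Euler characteristics add under gluing, so the unit in \eqref{eq:main} extends to a multiplicative \emph{weight} of foams with boundary. The web algebra is therefore Khovanov's algebra in a rescaled basis, and the scaling factors are found by counting vertices of webs. A table with four rows shows that the same factors produce all coefficients of the arc algebra. This gives (a) and (b) together, for algebras and bimodules alike.

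The original proof \cite[Sections 6.1--6.3]{EST2}, which builds on \cite{EST1}, has three parts. It rewrites foams for four types of surgery and three classes of shapes, it verifies a rescaling of $\fA$ by a second case analysis, and it modifies this rescaling for bimodules. We retain two of its ideas: to check a diagonal rescaling one surgery at a time, and to read the exponent $\kappa(C)$ below as a number of phantom edges inside a circle.

The closest later work, and the simplest earlier approach we know, is that of Beliakova, Hogancamp, Putyra and Wehrli \cite{BHPW}. For Blanchet's parameters and an arbitrary quadratic relation for the dot, they use shadings and isotopies of bicolored surfaces to show that a foam is determined up to sign by its ordinary part. From this they obtain explicit isomorphisms between web algebras and Khovanov's arc algebras. Our coloring, and its use to normalize dots, is a mod $2$ form of their shadings. Krushkal and Wedrich \cite{KW} use similar data to build bases by reducing webs. In our proof the formula \eqref{eq:main} replaces the isotopy argument. It also covers all $(\eps,\omega)$ and yields the signed multiplication rules of $\fA$.

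The formula itself is a close relative of the Robert--Wagner evaluation \cite{RW} and of its deformation by Khovanov and Kitchloo \cite{KK}. For $\eps=-1$ its sign is essentially their sign for one distinguished coloring, and $F^{\odd}$ is one of their monochrome surfaces. Their sign also contains a count of seams, which is not additive when foams are glued. For the checkerboard coloring this count can be traded for an Euler characteristic, and this is what makes the argument short.

\subsection{Conventions}
We take $R$ to be graded, with $\alpha$ in degree $4$ and $\eps,\omega$ in degree $0$. The generic case is $Q=\Z[\alpha,\eps,\omega^{\pm1}]/(\eps^2-1)$. To specialize $\alpha$ to an arbitrary element of an ungraded ring, ignore the gradings. For $q\in\Z/2$ we put
\[
\omega_q=\eps^q\omega .
\]
Let $A=R[X]/(X^2-\alpha)$ be the Frobenius algebra with
\[
\tr(1)=0,\quad \tr(X)=1,\quad \Delta(1)=X\otimes1+1\otimes X,\quad \Delta(X)=X\otimes X+\alpha\,1\otimes1 .
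\]
Let $\cZ$ be the associated two-dimensional TQFT \cite{Ko}, with a dot acting as multiplication by $X$. In $\cZ(S^1)=A$ the elements $1$ and $X$ have degrees $-1$ and $+1$, so a dotted cobordism $S$ has degree $-\chi(S)+2\#\text{dots}$. Degree shifts are denoted by $\langle\,\cdot\,\rangle$, and diagrams are read from bottom to top.

Besides elementary topology we use only the existence of $\cZ$ and basic Morita theory. From \cite{EST1,EST2} we take only definitions. The two computations on which everything rests are carried out in Section \ref{sec:proofs}.

\section{Foams, web algebras and arc algebras}

We recall the objects in the theorem. As in its original statement, all webs are oriented upwards.

\subsection{Webs and foams}
A \emph{block} is a finitely supported sequence $\vec k\in\{0,1,2\}^\Z$ with even sum $2\ell$. We write $m(\vec k)$ for half the number of its entries equal to $1$.

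A \emph{web} from $\vec k$ to $\vec l$ is a finite graph in $\R\times[0,1]$ whose edges run upwards and are labeled $1$ (\emph{ordinary}) or $2$ (\emph{phantom}). The labels of its ends at the integer points of the bottom and top lines are given by $\vec k$ and $\vec l$. Each inner vertex is either a \emph{fork}, with a phantom edge below and two ordinary edges above, or a \emph{join}, which is a fork upside down. We write $uv$ for $v$ stacked on $u$, and $u^*$ for the reflection of $u$ in a horizontal line. Erasing the phantom edges of $u$ leaves a planar $1$-manifold $\hat u$.

A \emph{cup web} on $\vec k$ is a web from the block $2^\ell=(2,\dots,2)$, supported on $1,\dots,\ell$, to $\vec k$. A web from $2^\ell$ to $2^\ell$ is \emph{closed}, and $\one$ is the identity web of $2^\ell$.

The \emph{position} of an edge is its own label plus the labels of all edges to its left at the same height. This does not depend on the height. At every vertex:
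\begin{equation}\label{eq:vertex}
\text{if the left ordinary edge has position $p$, the other two edges have position $p+1$.}
\end{equation}

A \emph{foam} is a compact $2$-complex in a $3$-manifold which is locally the product of a web and an interval. Its \emph{facets} are labeled and cooriented, the coorientation pointing to the right in the local model. Ordinary facets may carry dots. Along each singular curve, called a \emph{seam}, a phantom facet meets a \emph{left} and a \emph{right} ordinary facet. Erasing the phantom facets of $F$ leaves a dotted surface $\hat F$.

A foam $F\colon u\to v$ between webs with the same boundary lies in a box $B=[-N,N]\times[0,1]^2\subset S^3$ with $N$ large. It has $u$ at the bottom and $v$ at the top, and it is a product along the sides. We write $\circ$ for composition in the third coordinate, and $\otimes$ for the composition which stacks the webs.

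\subsection{Evaluation of foams}
Let $\sigma$ be the algebra automorphism of $A$ with $\sigma(X)=\eps X$. For a facet $f$ of a closed foam $F\subset S^3$, let $b(f)$ be its number of boundary circles, and put
\[
e(f)=\tfrac12\big(\chi(f)-b(f)\big)=1-\operatorname{genus}(f)-b(f).
\]

\begin{definition}\label{def:ev}
Assign $\cZ(f)\in A^{\otimes b(f)}$ to each ordinary facet, and $(\eps\omega^2)^{e(f)}\in R$ to each phantom facet. The \emph{evaluation} $\ev(F)\in R$ is obtained from the tensor product of these elements by applying, at each seam, the form
\[
\vartheta(x\otimes y)=\omega\tr\big(x\,\sigma(y)\big).
\]
Here $x$ comes from the left facet and $y$ from the right facet.
\end{definition}

This is the evaluation of \cite[Sections 2.1 and 2.2]{EST2}, computed by cutting the three necks next to each seam. A phantom sphere has value $\eps\omega^2$. A theta foam with a single dot has value $\omega$ if the dot is on the left facet, and $\eps\omega$ if it is on the right one. (The opposite convention amounts to replacing $\omega$ by $\eps\omega$. Dots on phantom facets are scalars in \cite{EST2}, and we omit them.)

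Morphism spaces are given by the universal construction \cite{BHMV}; see also Remark \ref{rem:relations}. A \emph{closure} for the pair $u,v$ is a foam $G$ in the complement of $B$ which has the same boundary as the foams $u\to v$. We let $\Hom(u,v)$ be the free $R$-module on the foams $u\to v$, modulo all $\sum r_iF_i$ such that $\sum r_i\ev(F_i\cup G)=0$ for every closure $G$. Blocks, webs and these modules form the \emph{foam $2$-category} $\fF[\alpha,\eps,\omega]$. A foam between closed webs has the degree of its ordinary part.

\subsection{Web algebras}
For a cup web $v$ on $\vec k$, the \emph{multiplication foam} $\mu_v$ goes from $v^*v$ to the identity web of $\vec k$. It is swept out by $v$ during a half-turn about its bottom line. For a web $x$ from $\vec k$ to $\vec l$, put
\[
\cW(x)=\bigoplus_{u,v}\Hom(\one,uxv^*)\langle m(\vec k)\rangle,
\qquad
\cK(x)=\bigoplus_{u,v}\cZ(\hat u\hat x\hat v^*)\langle m(\vec k)\rangle,
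\]
where $u$ and $v$ run over the cup webs on $\vec k$ and $\vec l$. There is a product $\cW(x)\otimes\cW(y)\to\cW(xy)$. For $f\colon\one\to uxv^*$ and $g\colon\one\to v'yz^*$ it is zero unless $v=v'$, and in that case
\begin{equation}\label{eq:product}
fg=(\id_{ux}\otimes\mu_v\otimes\id_{yz^*})\circ(f\otimes g).
\end{equation}
Applying $\cZ$ to the cobordism given by $\hat\mu_v$ defines a product $\cK(x)\otimes\cK(y)\to\cK(xy)$ in the same way. Both products preserve degrees.

Taking for $x$ the identity web of $\vec k$ gives algebras $\fW_{\vec k}$ and $\fK_{\vec k}$, with an idempotent $1_u$ for each cup web $u$. The \emph{web algebra} is $\fW=\bigoplus_{\vec k}\fW_{\vec k}$, and the $\cW(x)$ are the \emph{web bimodules}. The algebra $\fK=\bigoplus_{\vec k}\fK_{\vec k}$ is Khovanov's arc algebra with additional idempotents. Neither $\fK$ nor the $\cK(x)$ involve $\eps$ or $\omega$.

\subsection{Arc algebras}\label{sec:arc}
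Draw a block on a horizontal line, and call the places $i$ with $k_i=1$ its \emph{stars}. The star $i$ has \emph{position} $\sum_{j\le i}k_j$. A \emph{cup diagram} $a$ on $\vec k$ is a crossingless matching of the stars by cups below the line, and $a^*$ is its mirror image.

An \emph{elementary matching} connects two blocks which differ at two adjacent places by one of the moves
\[
(1,0)\leftrightarrow(0,1),\quad (1,2)\leftrightarrow(2,1);\qquad
(2,0)\leftrightarrow(1,1),\quad (0,2)\leftrightarrow(1,1);\qquad
(2,0)\leftrightarrow(0,2).
\]
The first two moves are drawn as a ray, the next two as a cup or cap, and the last one as nothing. All other stars are joined by vertical rays. A \emph{composite matching} $\vec t$ is a finite stack of elementary ones.

The \emph{distance} $d(\gamma)$ of an arc $\gamma$ is the absolute difference of the positions of its ends. It is even for rays and odd for cups and caps. For a cup or cap we write $d(\gamma)=2s(\gamma)-1$, and we let $p(\gamma)$ be the position of its left end. For a circle $C$ made of arcs, let $t(C)$ be the position of a rightmost star of $C$, and put
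\[
d(C)=\sum_{\gamma\subset C}d(\gamma),\qquad \kappa(C)=\tfrac14\big(d(C)-2\big).
\]
The number $\kappa(C)$ is an integer. Indeed, orient $C$, and suppose that $n$ cups and $n'$ caps are traversed from left to right. Then $n-n'$ is the turning number $\pm1$. Since $d(C)/2$ is the sum of all increases of the position along $C$, we get $d(C)/2\equiv n+n'\equiv1\bmod 2$.

For a composite matching $\vec t$ from $\vec k$ to $\vec l$, let $\cA(\vec t)$ be the free $R$-module on the diagrams $a\,\vec t\,b^*$ with an orientation of each circle. Here $a$ and $b$ are cup diagrams on $\vec k$ and $\vec l$. We write $1$ for an anticlockwise circle and $X$ for a clockwise one, give them degrees $-1$ and $+1$, and shift the total degree by $m(\vec k)$. By the same turning number argument, this is the number of clockwise cups and caps, up to an overall shift which is zero for empty $\vec t$.

The product $\cA(\vec t)\otimes\cA(\vec t\,')\to\cA(\vec t\,\vec t\,')$ of diagrams $a\,\vec t\,b^*$ and $b'\,\vec t\,'c^*$ is zero unless $b=b'$. In that case one stacks the diagrams and performs a \emph{surgery} for each cup $\gamma$ of $b$, which replaces $\gamma$ and its mirror image by two vertical rays. One always takes the leftmost cup not nested in a remaining one, and at the end one contracts the new rays.

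A surgery either merges two circles $C_1,C_2$ into a circle $C$, or splits $C$ into $C_1,C_2$. If these two are nested, $C_1$ denotes the inner one. In a non-nested split, $C_1$ contains the left end of $\gamma$. Abbreviate $p=p(\gamma)$, $s=s(\gamma)$, $t=t(C)$, $t_j=t(C_j)$ and $\kappa_j=\kappa(C_j)$. The surgery acts on orientations as follows.

\smallskip
\noindent\textbf{Merge.} With $c=1$ in the non-nested case and $c=\eps^{1+s+\kappa_1}$ in the nested case,
\[
1\otimes1\mapsto c\,1,\quad X\otimes1\mapsto c\,\eps^{t+t_1}X,\quad 1\otimes X\mapsto c\,\eps^{t+t_2}X,\quad X\otimes X\mapsto c\,\alpha\,\eps^{t_1+t_2}\,1 .
\]
\noindent\textbf{Non-nested split.}
\[
1\mapsto\omega\eps^{s+p}\big(\eps^{t_1}X\otimes1+\eps^{t_2}\,1\otimes X\big),\qquad
X\mapsto\omega\eps^{s+p+t}\big(\eps^{t_1+t_2}X\otimes X+\alpha\,1\otimes1\big).
\]
\noindent\textbf{Nested split.}
\[
1\mapsto\omega\eps^{\kappa_1}\big(X\otimes1+\eps\,1\otimes X\big),\qquad
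X\mapsto\omega\eps^{\kappa_1}\big(X\otimes X+\alpha\eps\,1\otimes1\big).
\]

These are the rules of \cite[Section 2.7]{EST2}. The dot moving signs there are powers of $\eps$, the exponent being the distance along a path of arcs between two stars. We have replaced this exponent by the sum of the positions of the two stars, which has the same parity.

The empty matching on $\vec k$ gives an algebra $\fA_{\vec k}$. The \emph{arc algebra} is $\fA=\bigoplus_{\vec k}\fA_{\vec k}$, and the $\cA(\vec t)$ are the \emph{arc bimodules}. We do not assume that the product is associative; this will follow.

\subsection{Basis webs and cup foams}\label{sec:cups}
Each cup diagram $a$ and each composite matching $\vec t$ is the ordinary part of a web which has exactly $d(\gamma)$ vertices on every arc $\gamma$. For elementary matchings this is clear: the move $(1,2)\leftrightarrow(2,1)$ is a fork followed by a join, and a cup or cap is a single vertex. For a cup diagram, work downwards. Take an innermost cup $\gamma$, move its left end past the $s(\gamma)-1$ phantom strands it encloses, unite its two ends in a fork, and repeat. We fix such a web $\web(a)$ for each $a$, and let $\web(\vec t)$ be the stack of the elementary webs.

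Allowing only the \emph{basis webs} $\web(a)$ for $u$ and $v$ defines $\cW^\flat(x)$, $\cK^\flat(x)$, $\fW^\flat$ and $\fK^\flat$. The last of these is Khovanov's arc algebra.

Now let $w$ be a closed web, and let $C$ be an innermost circle of $\hat w$. The phantom edges inside $C$ are disjoint chords, so some face of $w$ inside $C$ borders at most one of them. The boundary of this face changes vertical direction only in a wedge above a fork or below a join. Hence its horizontal slices never branch or unite, and it has exactly one wedge of each kind. Its other corners are the ends of its phantom edge, if it has one. This leaves two cases.
\begin{enumerate}[label=(\roman*)]
\item The face is a \emph{digon} $2\to(1,1)\to2$. Let $w'$ be obtained by replacing it with a phantom edge. The \emph{digon cup} $w'\to w$ consists of an ordinary hemisphere set into a notch of the phantom sheet.
\item The face is a \emph{square} $(1,2)\to(2,1)\to(1,2)$, or its mirror image. Let $w'$ be obtained by replacing it with two vertical strands, which removes four vertices from $C$. The \emph{squeeze} $w'\to w$ opens a digon in the phantom strand by a digon cup, and then zips the nearer edge of this digon to the ordinary strand along a new phantom half-disc.
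\end{enumerate}
Repeating this reduces $w$ to $\one$, up to isotopy. A circle $C$ with $4\kappa(C)+2$ vertices requires $\kappa(C)$ squares and one digon. For the web $\web(a)\web(\vec t)\web(b)^*$ this agrees with the earlier meaning of $\kappa(C)$. Reading the reduction backwards gives a foam $\one\to w$ whose ordinary part consists of one disc for each circle.

\begin{definition}
The \emph{cup foams} of $w$ arise from this foam by choosing a set of circles and placing a dot next to a rightmost edge of each of them. For $w=\web(a)\web(\vec t)\web(b)^*$, a cup foam \emph{corresponds} to the orientation of $a\,\vec t\,b^*$ in which exactly the dotted circles are clockwise.
\end{definition}

The construction in \cite[Section 2.3]{EST2} also requires choosing a reduction of $w$. We always reduce inside an innermost circle, and Proposition \ref{prop:Theta} shows that the remaining choices do not matter.

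\section{Isomorphisms and their consequences}

We can now state the three parts of the theorem precisely. For a cup diagram $a$ and an oriented diagram $D$, define the units
\begin{equation}\label{eq:units}
\nu(a)=\prod_{\gamma\subset a}\omega_{p(\gamma)}^{\,1-s(\gamma)},
\qquad
\lambda(D)=\prod_{C\subset D}\omega_{t(C)+1}^{\,\kappa(C)}\;\prod_{C\text{ clockwise}}\eps^{t(C)} .
\end{equation}

\begin{theorem}\label{thm:iso}
Sending each cup foam to the corresponding oriented diagram defines isomorphisms of graded modules $\Phi\colon\cW^\flat(\web(\vec t))\to\cA(\vec t)$ which respect all products. In particular, $\Phi\colon\fW^\flat\to\fA$ is an isomorphism of graded algebras, and it identifies the bimodules.
\end{theorem}

\begin{theorem}\label{thm:param}
The algebras $\fW$, $\fW^\flat$ and $\fA$ are free over $R$, and they arise from the generic ones over $Q$ by base change. There are isomorphisms of graded modules
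\[
\cW(x)\to\cK(x)\qquad\text{and}\qquad\cA(\vec t)\to\cK^\flat(\web(\vec t))
\]
which respect all products and the summands indexed by cup webs. The second one multiplies an oriented diagram $D=a\,\vec t\,b^*$ by $\nu(a)\lambda(D)$. Hence, for fixed $\alpha$, the three graded algebras and their bimodules are independent of $(\eps,\omega)$ up to isomorphism.
\end{theorem}

The \emph{$2$-category of web bimodules} has the blocks as objects. Its $1$-morphisms are the finite direct sums of shifted tensor products of web bimodules, and its $2$-morphisms are the bimodule maps. The \emph{$2$-category of arc bimodules} is defined in the same way.

\begin{theorem}\label{thm:equiv}
The isomorphism $\Phi$ induces an equivalence of graded $R$-linear $2$-categories from web bimodules to arc bimodules, which takes $\cW(\web(\vec t))$ to $\cA(\vec t)$.
\end{theorem}

\subsection{The weight of a foam}
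Let $F$ be a foam in $S^3$ or in the box $B$. Color the complement of $\hat F$ by $\Z/2$, so that the color changes across $\hat F$. In the box we give the left face the color $0$, and we color the complement of a planar diagram likewise. The color just to the right of an edge or a star is then its position mod $2$. In particular,
\begin{equation}\label{eq:outside}
\text{the color just outside a circle $C$ is $t(C)\bmod 2$.}
\end{equation}
For a circle in a closed web we take this as the definition of $t(C)$.

The \emph{parity} of a facet or an edge is the color on its right, and a dot has the parity of its facet. As in \eqref{eq:vertex}, at a seam the phantom and the right facet have the same parity, and the left facet has the other one. Let $F^q$ be the union of the closed phantom facets of parity $q$. Let $F^{\odd}$ be the union of all phantom facets and all odd ordinary facets. Exactly two facets of $F^{\odd}$ meet at each seam, so $F^{\odd}$ is a cooriented, hence orientable, surface. For a web $u$ we define $u^q$ and $u^{\odd}$ in the same way.

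If the boundary blocks of $u$ have sum $2\ell$, then $u^{\odd}$ consists of $\ell$ disjoint arcs running from bottom to top. For $F\colon u\to v$, the surface $F^{\odd}$ therefore has $\ell$ boundary circles, and
\[
h(F)=\tfrac12\big(\ell-\chi(F^{\odd})\big)
\]
is an integer.

\begin{definition}
The \emph{weight} of a foam $F\colon u\to v$ is the unit
\[
\wt(F)=\eps^{h(F)\,+\,\#\text{odd dots}}\;\omega_0^{\chi(F^0)-\chi(u^0)}\;\omega_1^{\chi(F^1)-\chi(u^1)} .
\]
\end{definition}

\begin{lemma}\label{lem:mult}
Identity foams have weight $1$, and the weight is multiplicative under $\circ$ and $\otimes$.
\end{lemma}

\begin{proof}
The first claim is clear. Both compositions glue the odd surfaces along $\ell$ intervals, so $h$ is additive. The relative Euler characteristics $\chi(F^q)-\chi(u^q)$ are additive by inclusion--exclusion.
\end{proof}

\begin{proposition}\label{prop:formula}
Formula \eqref{eq:main} holds for every closed foam in $S^3$ and either of its two colorings.
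\end{proposition}

The proof is given in Section \ref{sec:proof-formula}.

\begin{example}
Let $F$ be a theta foam whose phantom disc has parity $q$, so that $F^{\odd}$ is a sphere. With a dot on the left facet, \eqref{eq:main} gives $\eps^{1+(q+1)}\omega_q=\omega$. With a dot on the right facet it gives $\eps^{1+q}\omega_q=\eps\omega$.
\end{example}

\begin{corollary}\label{cor:closure}
For every closure $G$ there is a unit $c_G$ such that, for all $F\colon u\to v$,
\begin{equation}\label{eq:closure}
\ev(F\cup G)=c_G\,\wt(F)\,\cZ(\hat F\cup\hat G).
\end{equation}
Consequently, $F\mapsto\wt(F)F$ is an isomorphism of $2$-categories $\fF[\alpha,\eps,\omega]\to\fF[\alpha,1,1]$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:main} to $F\cup G$, extending the coloring of the box. By additivity of $\chi$, each exponent differs from the corresponding exponent in $\wt(F)$ by an integer which depends only on $G$. (Here we use $\eps^{-h}=\eps^{h}$.) This gives \eqref{eq:closure}. For $\eps=\omega=1$ the evaluation of $F\cup G$ is $\cZ(\hat F\cup\hat G)$. So the rescaling matches the relations of the two $2$-categories, and by Lemma \ref{lem:mult} it respects both compositions.
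\end{proof}

\subsection{Rescaling the web algebra}
The units \eqref{eq:units} are weights of foams.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A cup foam has weight $\prod_C\omega_{t(C)+1}^{\kappa(C)}\prod_{C\,\mathrm{dotted}}\eps^{t(C)}$. If it corresponds to the oriented diagram $D$, this is $\lambda(D)$.
\item For every cup diagram $b$ we have $\wt(\mu_{\web(b)})=\nu(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For digon cups, squeezes and multiplication foams, the odd surface is swept out by $\ell$ arcs and consists of $\ell$ discs. So $h=0$ for all of them.

(a) The phantom part of a digon cup deformation retracts to that of its source, so a digon cup has weight $1$. A squeeze has in addition one phantom half-disc, which is disjoint from the source. The top edge of this half-disc lies inside the circle $C$ being reduced, so it has parity $t(C)+1$. Hence each of the $\kappa(C)$ squeezes for $C$ has weight $\omega_{t(C)+1}$. Finally, a dot next to a rightmost edge of $C$ has parity $t(C)$.

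(b) Each phantom edge $E$ of $\web(b)$ sweeps out one disc, which meets the source in $E\cup E^*$. This set is connected if $E$ starts on the bottom line, and it has two components if $E$ starts at a join. So every join whose phantom edge has parity $q$ contributes $\omega_q^{-1}$, and nothing else contributes.

Follow a cup $\gamma$ of $b$ from its left end. By \eqref{eq:vertex} the position changes by $\pm1$ at each of the $d(\gamma)$ vertices. Since the total change is $d(\gamma)$, it increases every time, and the phantom edge at the $r$-th vertex has position $p(\gamma)+r$. The vertices are alternately forks and joins, starting and ending with a fork. Hence $\gamma$ carries $s(\gamma)-1$ joins, and their phantom edges all have parity $p(\gamma)$.
\end{proof}

\begin{proposition}\label{prop:Theta}
For every closed web $w$, the map
\[
\Theta\colon\Hom(\one,w)\to\cZ(\hat w),\qquad F\mapsto\wt(F)\,\cZ(\hat F),
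\]
is an isomorphism of graded modules. The cup foams form a basis, which does not depend on the reduction of $w$. For $f$ and $g$ as in \eqref{eq:product},
\begin{equation}\label{eq:Theta}
\Theta(fg)=\wt(\mu_v)\,\Theta(f)\,\Theta(g).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:closure}, a combination $\sum r_iF_i$ vanishes in $\Hom(\one,w)$ if and only if the element $z=\sum r_i\wt(F_i)\cZ(\hat F_i)$ is killed by $\cZ(\hat G)$ for every closure $G$. The reflections of the cup foams in the sphere $\partial B$ are closures. Their ordinary parts are unions of discs, with at most one dot on each disc, and all such distributions of dots occur. Since the form $\tr(xy)$ is nondegenerate, the condition is equivalent to $z=0$. Thus $\Theta$ is well defined and injective, and it clearly preserves degrees.

By Lemma \ref{lem:weights}(a), $\Theta$ sends the cup foams to unit multiples of the monomial basis of $\cZ(\hat w)$, with units that do not depend on the reduction. In particular it is surjective. Equation \eqref{eq:Theta} follows from Lemma \ref{lem:mult} and the functoriality of $\cZ$.
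\end{proof}

\begin{remark}\label{rem:relations}
In \cite{EST2} the space $\Hom(\one,w)$ is presented by a list of local relations satisfied by the evaluation. The space $V$ so defined surjects onto ours, and the two are equal. Indeed, the singular neck cutting and squeezing relations factor the identity of a digon or a square through the foams of Section \ref{sec:cups}. So, after migrating dots, every element of $V$ is a combination of cup foams precomposed with endomorphisms of $\one$. These endomorphisms become scalars by the neck cutting, sphere and theta relations, as in Definition \ref{def:ev}. Hence the cup foams span $V$, and they are linearly independent by Proposition \ref{prop:Theta}.
\end{remark}

\subsection{Rescaling the arc algebra}
For an oriented diagram $D$, possibly one occurring between two surgeries, let $[D]$ be the monomial in $\cZ(D)$ with $1$ on the anticlockwise circles and $X$ on the clockwise ones. Define a linear map $\theta$ by $\theta(D)=\lambda(D)[D]$. It gives an isomorphism of graded modules $\cA(\vec t)\to\cK^\flat(\web(\vec t))$.

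\begin{proposition}\label{prop:surgery}
Let $\mathrm{surg}_\gamma$ be the surgery at $\gamma$ from Section \ref{sec:arc}, and let $S_\gamma$ be the corresponding saddle cobordism. Then
\[
\theta\circ\mathrm{surg}_\gamma=\omega_{p(\gamma)}^{\,1-s(\gamma)}\;\cZ(S_\gamma)\circ\theta .
\]
\end{proposition}

The proof is given in Section \ref{sec:proof-surgery}. The saddles for all cups of $b$ compose to $\hat\mu_{\web(b)}$, and contracting vertical rays does not change $\lambda$. So for oriented diagrams $D=a\,\vec t\,b^*$ and $D'=b\,\vec t\,'c^*$, and for any admissible order of the surgeries,
\begin{equation}\label{eq:theta}
\theta(DD')=\nu(b)\,\theta(D)\,\theta(D').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Lemma \ref{lem:weights}(a), the isomorphism $\theta^{-1}\circ\Theta$ sends each cup foam to the corresponding oriented diagram, so it equals $\Phi$. By Lemma \ref{lem:weights}(b), the scalars in \eqref{eq:Theta} and \eqref{eq:theta} agree. Hence $\Phi$ respects products.
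\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
The cup foams and the oriented diagrams are bases over every $R$. The evaluation and the surgery rules commute with base change, which gives the first claim. For $f\in\Hom(\one,uxv^*)$ put $\Psi(f)=\wt(\mu_u)\Theta(f)$. This is an isomorphism $\cW(x)\to\cK(x)$, and by \eqref{eq:Theta}
\[
\Psi(fg)=\wt(\mu_u)\wt(\mu_v)\,\Theta(f)\Theta(g)=\Psi(f)\Psi(g).
\]
The second isomorphism is $\Psi\circ\Phi^{-1}$, which sends $D=a\,\vec t\,b^*$ to $\nu(a)\lambda(D)[D]$. The targets of both isomorphisms do not involve $\eps$ or $\omega$.
\end{proof}

\subsection{The bimodule $2$-categories}
Only Morita theory remains.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
For each block put $\mathsf e=\sum_a1_{\web(a)}$, the sum running over its cup diagrams. Then $\mathsf e\,\cW(x)\,\mathsf e=\cW^\flat(x)$. We claim that $\fW_{\vec k}\,\mathsf e\,\fW_{\vec k}=\fW_{\vec k}$. By Theorem \ref{thm:param} this can be checked in $\fK_{\vec k}$. For a cup web $u$, the $1$-manifold $\hat u$ is a cup diagram $a$ together with some number $n$ of circles, and $1_u$ is given by the cylinder on $\hat u$. Cutting the necks of its $n$ tubes writes $1_u$ as a sum of $2^n$ products which factor through $1_{\web(a)}$. This proves the claim.

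By Morita theory, $M\mapsto\mathsf eM\mathsf e$ is therefore an equivalence from graded $\fW_{\vec k}$-$\fW_{\vec l}$-bimodules to graded $\fW^\flat_{\vec k}$-$\fW^\flat_{\vec l}$-bimodules. Moreover, the natural map $\mathsf eM\mathsf e\otimes_{\fW^\flat}\mathsf eN\mathsf e\to\mathsf e(M\otimes_{\fW}N)\mathsf e$ is an isomorphism. Composing with $\Phi$ gives a $2$-functor which is bijective on objects and on $2$-morphism spaces. By Theorem \ref{thm:iso} it takes $\cW(\web(\vec t))$ to $\cA(\vec t)$.

It remains to see that every web bimodule $\cW(x)$ is isomorphic to some $\cW(\web(\vec t))$. Cut $x$ into horizontal strips with at most one vertex each. Forks and joins are the moves $(2,0)\leftrightarrow(1,1)$, and strands can be displaced by the moves $(1,0)\leftrightarrow(0,1)$ and $(2,0)\leftrightarrow(0,2)$. So $x$ is isotopic to some $\web(\vec t)$. Finally, $\cW(x)\cong\cK(x)$ depends only on the isotopy class of $x$.
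\end{proof}

\section{Main proofs}\label{sec:proofs}

Two computations are left, one for foams and one for arc diagrams.

\subsection{Proof of Proposition \ref{prop:formula}}\label{sec:proof-formula}
The automorphism $\sigma$ commutes with the unit and the multiplication of $A$. It commutes up to the factor $\eps$ with $\Delta$, with $\tr$ and with multiplication by $X$. An undotted ordinary facet $f$ of genus $g$ can be built from one unit, $g$ multiplications, $g+b(f)$ comultiplications and one trace. Since $g+b(f)+1\equiv e(f)\bmod2$, an ordinary facet with $n(f)$ dots satisfies
\[
\cZ(f)=\eps^{e(f)+n(f)}\,\sigma^{\otimes b(f)}\cZ(f).
\]
Substitute this into Definition \ref{def:ev} for every odd ordinary facet.

Consider a seam whose phantom facet has parity $q$. If $q=1$, the right facet is odd, and the form at the seam becomes $\vartheta(x\otimes\sigma y)=\omega\tr(xy)$. If $q=0$, the left facet is odd, and the form becomes $\vartheta(\sigma x\otimes y)=\eps\omega\tr(xy)$. In both cases it is $\omega_{q+1}\tr(xy)$. Contracting with $\tr(xy)$ at all seams glues the ordinary facets together and yields $\cZ(\hat F)$. Writing $q(f)$ for the parity of $f$, we obtain
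\[
\ev(F)=\cZ(\hat F)\prod_{f\text{ odd ordinary}}\eps^{e(f)+n(f)}\prod_{f\text{ phantom}}(\eps\omega^2)^{e(f)}\,\omega_{q(f)+1}^{\,b(f)} .
\]
We have $\omega^2=\omega_q^2$, $\omega_{q+1}=\eps\omega_q$ and $2e(f)+b(f)=\chi(f)$. So the factor of a phantom facet equals $\eps^{e(f)+b(f)}\omega_{q(f)}^{\chi(f)}$. This gives the powers of $\omega_0$ and $\omega_1$ in \eqref{eq:main}. Apart from the number of odd dots, the remaining exponent of $\eps$ is
\[
\sum_{f\text{ odd ordinary}}\frac{\chi(f)-b(f)}2+\sum_{f\text{ phantom}}\frac{\chi(f)+b(f)}2 .
\]
Every seam bounds exactly one odd ordinary facet and exactly one phantom facet. Hence the terms $b(f)$ cancel, and the sum is $\chi(F^{\odd})/2$. \qed

\subsection{Proof of Proposition \ref{prop:surgery}}\label{sec:proof-surgery}
We use the notation of Section \ref{sec:arc}. Circles not involved in the surgery keep their values of $t$ and $\kappa$, so we ignore them.

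\smallskip
\noindent\emph{Parities.} The region under the cap has color $p$. So the gap between the cap and the cup has color $p+1$, and after the surgery the strip between the two new rays has color $p$. The circles $C_1$ and $C_2$ face each other across the gap in a merge, and across the strip in a split. This region lies outside $C_1$, and it lies inside $C_2$ exactly in the nested case. Moreover, $C$ has the same stars as $C_1\cup C_2$, and in the nested case a rightmost star lies on $C_2$. Hence \eqref{eq:outside} gives, modulo $2$,
\begin{equation}\label{eq:parities}
t_1\equiv\begin{cases}p+1&\text{for a merge,}\\ p&\text{for a split,}\end{cases}
\qquad\quad
t\equiv t_2\equiv\begin{cases}t_1&\text{if non-nested,}\\ t_1+1&\text{if nested.}\end{cases}
\end{equation}

\noindent\emph{Dots.} On each circle $C'$ use the basis $1$ and $Y=\eps^{t(C')}X$. In these bases a surgery is a scalar $c$ times the multiplication or the comultiplication of $A$, with $Y$ in the role of $X$. For merges and non-nested splits this is immediate from the rules, and for nested splits it follows from $t\equiv t_2\equiv t_1+1$. The scalars $c$ are listed in the table below.

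In the same bases, $\theta$ sends $1\mapsto\rho(C')1$ and $Y\mapsto\rho(C')X$, where $\rho(C')=\omega_{t(C')+1}^{\kappa(C')}$. Let $r$ be the product of the $\rho(C')$ before the surgery, divided by their product after it. We have to show that
\begin{equation}\label{eq:goal}
c=\omega_p^{\,1-s}\,r .
\end{equation}

\noindent\emph{Distances.} The surgery deletes two arcs of distance $2s-1$ and inserts two of distance $0$. So $\kappa_1+\kappa_2-\kappa(C)$ equals $s-1$ for a merge and $-s$ for a split. By \eqref{eq:parities}, the quotient $\rho(C_1)\rho(C_2)/\rho(C)$ is $\omega_{t+1}$ raised to this power, times $\eps^{\kappa_1}$ in the nested case. This quotient is $r$ for a merge and $r^{-1}$ for a split. Altogether:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
& t\bmod2 & r & c\\ \hline
\text{non-nested merge} & p+1 & \omega_p^{\,s-1} & 1\\
\text{nested merge} & p & \omega_{p+1}^{\,s-1}\,\eps^{\kappa_1} & \eps^{1+s+\kappa_1}\\
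\text{non-nested split} & p & \omega_{p+1}^{\,s} & \omega_p\,\eps^{s}\\
\text{nested split} & p+1 & \omega_p^{\,s}\,\eps^{\kappa_1} & \omega_p\,\eps^{\kappa_1}
\end{array}
\]
Since $\omega_{p+1}=\eps\omega_p$, equation \eqref{eq:goal} holds in each row. \qed

\end{document}
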